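\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\title{Instantons on multi-Taub-NUT Spaces:\\
Short Proofs of the Asymptotic Form\\ and Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

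\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Cherkis, Larra\'in-Hubach and Stern on instantons with generic asymptotic holonomy on multi-Taub-NUT spaces. One energy estimate, applied to the Lie derivative of the curvature along the circle fibers, shows that such an instanton is exponentially close to a sum of abelian instantons. Quadratic curvature decay is then a fact about harmonic functions on $\IR^3$. The index formula follows by excision from the classification of vector bundles on $S^2$ and two abelian instantons that have no harmonic spinors.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper reproves the four main theorems of Cherkis, Larra\'in-Hubach and Stern \cite{CLS1}, which supply the analytic foundation for the bow construction \cite{CLS2}. They concern \emph{instantons}: unitary connections $A$, on a Hermitian bundle $\cE$ of rank $n$, whose curvature $F=F_A$ is anti-self-dual (ASD) and square integrable. The base is an \emph{ALF space}, meaning a complete hyperk\"ahler four-manifold with cubic volume growth and faster than quadratic curvature decay. The theorems describe an instanton at infinity and count its $L^2$ harmonic spinors.

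In \cite{CLS1} the curvature is estimated first. Moser iteration gives the rate $r^{-3/2}$, the Hardy and Kato--Yau inequalities improve this almost to $r^{-2}$, and a maximum principle closes the gap. The asymptotic form is deduced afterwards. The index is computed from a heat kernel parametrix for a conformally changed metric. Larra\'in-Hubach \cite{LH} later obtained the one-center index formula from the index theorem for fibered boundaries. Cherkis and Stern \cite{CS} proved quadratic decay, and an asymptotic form with a weaker error term, without any assumption on the holonomy. Their method is a coupled system of estimates for spectral truncations.

We keep the hypotheses of \cite{CLS1} and reverse the order of the argument. We show that the instanton is abelian up to an exponentially small error before knowing any decay rate for $F$. What is left is linear. For the index we evaluate no heat kernel and no $\eta$-invariant.

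Our conventions are those of \cite{CLS1}. For $k\ge1$, the multi-Taub-NUT space $M=\TN_k$ has a circle action with fixed points $\nu_1,\dots,\nu_k$ and quotient map $\pi:M\to\IR^3$. Its metric is
\begin{equation}\label{GH}
g=V\,dx^2+\frac{\varpi^2}{V},\qquad V=\ell+\sum_{\sigma=1}^k\frac1{2|x-\nu_\sigma|},\qquad d\varpi=*_3dV,
\end{equation}
where $\ell>0$. The action has period $2\pi$ and generator $K=\p_\tau$, with $\varpi(K)=1$. The volume form is $V\,d^3x\wedge\varpi$. For a one-form $\theta$ on $\IR^3$, the form $\theta\wedge\varpi-V*_3\theta$ is then ASD and $\theta\wedge\varpi+V*_3\theta$ is self-dual. We write $r=|x|$ and $N_R=\{r\ge R\}\subset M$.

Let $H$ be the section of $\mathrm{End}\,\cE$ whose value at a point is the holonomy of $A$ around the fiber through that point. The connection has \emph{generic asymptotic holonomy} if, far out along some ray in $\IR^3$, the eigenvalues of $H$ are simple and their mutual distances are bounded below. On a general ALF space this refers to the asymptotic circle fibration; see Section~\ref{Sec:ALF}. Sections \ref{Sec:Inst} and \ref{Sec:Asymp} prove the first two theorems.

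\begin{theoremA}
Let $A$ be an instanton with generic asymptotic holonomy on an ALF space, and fix a point $o$. Then $\mathrm{dist}(\cdot,o)^2\,|F_A|$ is bounded.
\end{theoremA}

\begin{theoremB}
Let $A$ be an instanton with generic asymptotic holonomy on $\TN_k$. For large $R$ there are Hermitian line bundles with connection $(W(a),\eta_a)$ over $\{r\ge R\}\subset\IR^3$ and real functions $\phi_a$ such that, on $N_R$,
\[
\cE=\bigoplus_{a=1}^n\pi^*W(a),\qquad A=\bigoplus_{a=1}^n\Big(\pi^*\eta_a-i\phi_a\frac{\varpi}{V}\Big)+O(e^{-cr})
\]
for some $c>0$. Moreover
\[
\phi_a=\lambda_a+\frac{m_a}{2r}+O(r^{-2}),
\]
where $m_a\in\IZ$ is the degree of $W(a)$ on large spheres. The numbers $e^{2\pi i\lambda_a/\ell}$ are distinct and are the limits of the eigenvalues of $H$.
\end{theoremB}

Let $S=S^+\oplus S^-$ be the spin bundle, where ASD forms act by zero on $S^+$. Let $D_A^\pm$ be the Dirac operator on $S^\pm\otimes\cE$. Section~\ref{Sec:Spinors} proves the third theorem.

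\begin{theoremC}
Let $A$ be as in Theorem B, and let $\psi\in L^2$ satisfy $D_A^-\psi=0$. Then $|\psi|=O(r^{-2})$. If no $\lambda_a/\ell$ is an integer, then $|\psi|$ decays exponentially.
\end{theoremC}

When $\lambda_a=0$, the argument in \cite[Sec.~6.3]{CLS1} also assumes $m_a=0$. Ours allows any $m_a$. The last theorem is proved in Section~\ref{Sec:Index}. We write $\{x\}=x-\lfloor x\rfloor$.

\begin{theoremD}
Let $A$ be as in Theorem B, and suppose that no $\lambda_a/\ell$ is an integer. Then $D_A^-$ is Fredholm, and
\[
\ind_{L^2}D_A^-=\sum_a\left(\Big(\Big\{\frac{\lambda_a}{\ell}\Big\}-\frac12\Big)\Big(m_a-k\Big\lfloor\frac{\lambda_a}{\ell}\Big\rfloor\Big)-\frac k2\Big\{\frac{\lambda_a}{\ell}\Big\}^2\right)+\frac1{8\pi^2}\int\tr F\wedge F.
\]
\end{theoremD}

The condition on $\lambda_a/\ell$ is the standing assumption of \cite[Sec.~7]{CLS1}. The formula can fail without it (Remark~\ref{needed}).

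Several of our ingredients are known. The use of holonomy as a spectral gap comes from \cite{CLS1}, and turning a gap into exponential decay is the method of Agmon \cite{Ag}. We use the tail estimate in the form Chen and Chen \cite[Sec.~4]{CC} apply to non-invariant Fourier modes. Exponential decay of off-diagonal components is modeled on the monopole theory of Jaffe and Taubes \cite{JT}. Convergence of the holonomy spectrum is also proved, differently, in \cite{CS}. The reduction of invariant instantons to monopoles is Kronheimer's \cite{Kr}. The closest precedent for our index computation is that of Nye and Singer \cite{NS} on $\IR^3\times S^1$, who reduce by excision to invariant connections and apply the Callias theorem to each Fourier mode; see also \cite{EJ,FR}. Checking an additive formula on generators of a $K$-group is a standard device of index theory.

To our knowledge, two steps are new in this setting. One is the estimate for the Lie derivative of the curvature in Proposition~\ref{Gdecay}. The other is the reduction of the index to connections all of whose Fourier modes have zero kernel. We use no result of \cite{CLS1}, \cite{CS} or \cite{LH}. Apart from standard linear analysis, we quote Uhlenbeck's regularity theorem, the relative index theorem of Gromov and Lawson, and the spectrum of the Dirac operator on $S^2$. For ALF spaces other than $\TN_k$ we also quote the asymptotics of the metric.

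\subsubsection*{A Perspective}
The proof explains the shape of Theorem D. The boundary term is affine in $m_a$ because a vector bundle on $S^2$ is determined by its rank and degree. Its values at $m_a=0$ and $m_a=1$ are minus the actions of two explicit abelian instantons. Simplicity of the eigenvalues is needed to make the connection abelian at infinity. Our method therefore does not recover the non-generic results of \cite{CS}.

\section{Analytic Preliminaries: A Spectral Gap}\label{Sec:Prelim}

Throughout, $R$ is enlarged as needed and constants may depend on $A$. Unlabeled norms are $L^2$ norms. A \emph{cutoff} is a smooth function $\chi(r)$ with values in $[0,1]$ that vanishes for $r\le R$ and equals $1$ for large $r$.

\subsection{Regularity and Decay}

Uhlenbeck's regularity theorem \cite{U}, \cite[Thms.~2.3.7, 2.3.8]{DK} gives $\varepsilon,\rho>0$ with the following property. If $A$ is ASD and $\|F\|_{L^2(B_{2\rho}(p))}<\varepsilon$, then in some gauge on $B_\rho(p)$ each $C^j$ norm of the connection matrix is at most $C_j\|F\|_{L^2(B_{2\rho}(p))}$. The constants are uniform in $p$, since $M$ has bounded geometry. So an instanton satisfies
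\begin{equation}\label{reg}
\nabla^jF\in L^2,\qquad |\nabla^jF|\to0\ \text{ as } r\to\infty,\qquad j\ge0.
\end{equation}

Call a section over $N_R$ \emph{tame} if each of its covariant derivatives, including the zeroth, is bounded. Call it \emph{negligible} if, for some $c>0$, each is $O(e^{-cr})$. Both properties can be tested in Uhlenbeck's gauges. For tame $f$, the interpolation inequalities on a ball give
\begin{equation}\label{interp}
|\nabla^jf(p)|\le C_j\,\|f\|_{L^2(B_\rho(p))}^{7/8},\qquad j\ge0.
\end{equation}

\begin{lemma}\label{tail}
Let $f\in L^2(N_R)$ be tame. Suppose that, for some function $\epsilon\ge0$ and all cutoffs $\chi$,
\[
\|\chi f\|\le C\big\||d\chi|f\big\|+\|\chi\epsilon\|.
\]
If $\int_{N_s}\epsilon^2$ decays exponentially in $s$, then so does $\int_{N_s}|f|^2$, and $f$ is negligible. If $\int_{N_s}\epsilon^2=O(s^{-8})$, then $\int_{N_s}|f|^2=O(s^{-8})$, and each derivative of $f$ is $O(r^{-7/2})$.
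\end{lemma}

\begin{proof}
Put $I(s)=\int_{N_s}|f|^2$, and let $\chi$ rise from $0$ to $1$ on $[s,s+1]$. Then
\[
I(s+1)\le C'\big(I(s)-I(s+1)\big)+2\int_{N_s}\epsilon^2 .
\]
Hence $I(s+1)\le\frac{C'}{1+C'}I(s)+2\int_{N_s}\epsilon^2$. Iterate, and apply \eqref{interp}.
\end{proof}

\subsection{Differentiation along the Fibers}

On forms with values in a Hermitian bundle with connection, let
\[
\cL=\iota_Kd_A+d_A\iota_K
\]
be the covariant Lie derivative. For spinors, recall that $S^+$ has a parallel unitary frame, because $M$ is hyperk\"ahler and simply connected. Clifford multiplication by the unit covector $\varpi/\sqrt V$ turns it into a frame of $S^-$ away from the fixed points. On bundle-valued spinors, let $\cL$ apply $\nabla_K$ to the coefficients in these frames. Since $\nabla K=O(r^{-2})$, in both cases
\begin{equation}\label{LK}
\cL=\nabla_K+O(r^{-2}).
\end{equation}

The operator $\cL$ acts on each fiber separately and is skew-adjoint there. The group $U_t=e^{t\cL}$ combines rotation of the fiber with parallel transport in the coefficient bundle, and $U_{2\pi}$ is the inverse of the holonomy. So if the holonomy has eigenvalues $e^{2\pi i\mu}$, then the eigenvalues of $\cL$ on the fiber are
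\begin{equation}\label{spec}
i(q-\mu),\qquad q\in\IZ .
\end{equation}
Let $\cD$ denote $d_A+d_A^*$ on forms and $D_A$ on spinors.

\begin{lemma}\label{gap}
Suppose $|F_A|\to0$ at infinity, and let $\kappa>0$. There are $R$ and $C$ such that
\[
\|\xi\|\le C\|\cD\xi\|
\]
for every smooth $\xi\in L^2$ that is supported in $N_R$ and satisfies $\|\cL\xi\|\ge\kappa\|\xi\|$ on each fiber.
\end{lemma}

\begin{proof}
Multiplying by slowly varying functions of $r$ reduces us to compactly supported $\xi$. By \eqref{LK}, the bound $|K|^2\le1/\ell$, and the Weitzenb\"ock formula,
\[
\kappa\|\xi\|\le\|\cL\xi\|\le\ell^{-1/2}\|\nabla\xi\|+o(1)\|\xi\|\le\ell^{-1/2}\|\cD\xi\|+o(1)\|\xi\|,
\]
where $o(1)\to0$ as $R\to\infty$.
\end{proof}

\section{Instanton Connections}\label{Sec:Inst}

In this section and the next, $A$ is an instanton with generic asymptotic holonomy.

\subsection{Holonomy}

On sections of $\cE$ we have $[\cL,d_A]=\iota_KF$. Integration in $t$ gives, for any connection,
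\begin{equation}\label{transport}
U_t\,d_A\,U_{-t}-d_A=\int_0^tU_s(\iota_KF)\,ds,\qquad
H^{-1}\nabla H=\int_0^{2\pi}U_s(\iota_KF)\,ds.
\end{equation}
The second formula is the case $t=2\pi$ of the first. In Uhlenbeck's gauges, parallel transport along the fibers has bounded derivatives. So $H$ is tame, and $U_t$ preserves tameness and negligibility, uniformly for $|t|\le2\pi$.

\begin{proposition}\label{hol}
As $r\to\infty$, the eigenvalues of $H$ converge uniformly to $n$ distinct limits.
\end{proposition}

\begin{proof}
The function $f=\tr H^j$ is constant on fibers. By \eqref{transport}, for large $r$,
\[
|df|(x)\le C\int_{\pi^{-1}(x)}|F|\,d\tau .
\]
Modify $f$ in a ball to get a smooth function on $\IR^3$. Then $df\in L^2\cap L^\infty$. By the Sobolev inequality \cite[Sec.~4.5]{Ho}, a function on $\IR^3$ with $L^2$ gradient differs from a constant by an $L^6$ function. A Lipschitz function in $L^6$ tends to zero at infinity. So each $\tr H^j$ has a limit, and hence so does the characteristic polynomial of $H$. Following the ray in the hypothesis shows that the limiting roots are distinct.
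\end{proof}

On $N_R$ we can now write
\[
H=\sum_az_aP_a,\qquad z_a=e^{2\pi i\mu_a},
\]
where the $P_a$ are tame rank one projections and the $\mu_a$ are tame real functions of $x$ with limits at infinity. Since $\nabla_KH=0$, also $\nabla_KP_a=0$. Let $F^\perp=F-\sum_aP_aFP_a$ be the off-diagonal part of the curvature.

\subsection{The Lie Derivative of the Curvature}

\begin{proposition}\label{Gdecay}
The forms $G=\cL F$ and $F^\perp$ are negligible.
\end{proposition}

\begin{proof}
Consider $\cL$ on $\mathrm{End}\,\cE$-valued two-forms over one fiber. By \eqref{spec} its eigenvalues are $i(q-\mu_a+\mu_b)$. By Proposition~\ref{hol}, the nonzero ones have modulus at least some fixed $\kappa>0$. Elements of the kernel commute with $H$, so they are diagonal. Thus $F^\perp$ is orthogonal to the kernel. So is $G$, which lies in the range. Since $\cL F^\perp$ is the off-diagonal part of $G$, on each fiber
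\begin{equation}\label{poinc}
\kappa\|F^\perp\|\le\|G\|,\qquad \kappa\|G\|\le\|\cL G\|.
\end{equation}

The Bianchi identity gives $G=d_A\iota_KF$. Therefore
\[
d_AG=[F\wedge\iota_KF].
\]
Diagonal matrices commute, so $|d_AG|\le C|F||F^\perp|$. Since $K$ is a Killing field, $G$ is ASD and $|d_A^*G|=|d_AG|$. Lemma~\ref{gap} and \eqref{poinc} now give, for every cutoff $\chi$,
\[
\|\chi G\|\le C\|\cD(\chi G)\|\le C\big\||d\chi|G\big\|+C\sup_{N_R}|F|\;\|\chi G\|,
\]
with constants that do not grow when $R$ is enlarged. For large $R$ the last term can be absorbed. By \eqref{reg}, $G$ is tame and in $L^2$, so Lemma~\ref{tail} applies to it. The claim for the tame form $F^\perp$ follows from \eqref{poinc} and \eqref{interp}.
\end{proof}

\begin{proposition}\label{abel}
There are Hermitian line bundles with connection $(W(a),\eta_a)$ over $\{r\ge R\}$ and identifications $P_a\cE=\pi^*W(a)$ such that $A-A^0$ is negligible, where
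\[
A^0=\bigoplus_a\big(\pi^*\eta_a-i\mu_a\varpi\big).
\]
\end{proposition}

\begin{proof}
Differentiating $HP_a=z_aP_a$ gives, for $b\ne a$,
\[
(z_a-z_b)\,P_b\nabla P_a=P_b(\nabla H)P_a .
\]
By \eqref{transport}, the right side is $z_b\int_0^{2\pi}U_s(P_b\,\iota_KF^\perp P_a)\,ds$, which is negligible. So $A$ differs negligibly from the sum of the connections $A_a$ it induces on the line bundles $P_a\cE$. In particular $F_{A_a}-\tr(P_aF)$ is negligible. Since $\cL\tr(P_aF)=\tr(P_aG)$, the form $\cL F_{A_a}$ is negligible too.

The connection $A_a'=A_a+i\mu_a\varpi$ has trivial holonomy around the fibers. Its parallel transport therefore lifts the circle action to $P_a\cE$. Let $W(a)$ be the quotient line bundle.

The curvature $F_a'$ of $A_a'$ differs from $F_{A_a}$ by an invariant form, so $\cL\,\iota_KF'_a$ is negligible. The second formula in \eqref{transport}, applied to $A_a'$, says that $\iota_KF_a'$ has mean zero along the fibers. Hence $\iota_KF'_a$ is itself negligible. The first formula in \eqref{transport} then shows that $A_a'$ differs negligibly from its average under the circle action. This average is invariant, and its covariant derivative along $K$ generates the action. It is thus the pullback of a connection $\eta_a$ on $W(a)$.
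\end{proof}

\section{Asymptotic Form of an Instanton}\label{Sec:Asymp}

\subsection{Quadratic Decay on $\TN_k$}

Let $\eta$ be a connection on a line bundle over an open subset of $\IR^3$, let $\mu$ be a real function there, and put $\phi=V\mu$. The curvature of $\pi^*\eta-i\mu\varpi$ is
\begin{equation}\label{abcurv}
-i\big(d\mu\wedge\varpi-V*_3d\mu\big)+\gamma,\qquad \gamma=F_\eta-i*_3d\phi .
\end{equation}
The first term is ASD. The form $\gamma$ is pulled back from $\IR^3$, so it is determined algebraically by its self-dual part. With $\Delta=\sum_j\p_j^2$, we have $d\gamma=-i\Delta\phi\,d^3x$.

\begin{proof}[Proof of Theorem B, and of Theorem A on $\TN_k$]
Put $\phi_a=V\mu_a$ and $\lambda_a=\lim\phi_a$. Since $A$ is ASD, the self-dual part of $F_{A^0}$ is negligible. By \eqref{abcurv}, so are $F_{\eta_a}-i*_3d\phi_a$ and $\Delta\phi_a$.

Modify $\phi_a$ in a ball to get a smooth function on $\IR^3$. By the maximum principle, $\phi_a-\lambda_a$ is the Newton potential of the exponentially decaying function $\Delta\phi_a$. Hence, for some real $m_a$,
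\[
\phi_a=\lambda_a+\frac{m_a}{2r}+O(r^{-2}),
\]
and the expansion may be differentiated any number of times. It follows that
\begin{equation}\label{Feta}
F_{\eta_a}=-\frac{im_a}{2}\,d\mathrm{Vol}_{S^2}+O(r^{-3}).
\end{equation}
Integrating over large spheres shows that $m_a$ is the degree of $W(a)$. With Propositions \ref{hol} and \ref{abel}, this proves Theorem B. Finally $d\mu_a=d(\phi_a/V)=O(r^{-2})$, so \eqref{abcurv} gives $|F_A|=O(r^{-2})$.
\end{proof}

Changing the branch of $\mu_a$ by $1$ adds $V$ to $\phi_a$. It therefore replaces $(\lambda_a,m_a)$ by $(\lambda_a+\ell,m_a+k)$.

We also record a gauge for $\eta_a$. Let $(\cO(m),\zeta_m)$ be the line bundle of degree $m$ on $S^2$ with its constant curvature connection, pulled back radially to $\IR^3\setminus\{0\}$. There is a unitary identification $W(a)=\cO(m_a)$ in which
\begin{equation}\label{gauge}
\eta_a=\zeta_{m_a}+O(r^{-2}).
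\end{equation}
Indeed, in any identification $b=\eta_a-\zeta_{m_a}$ satisfies $db=O(r^{-3})$, by \eqref{Feta}. Integrating $db$ along rays from infinity gives a primitive $b'=O(r^{-2})$ of $db$. The closed form $b-b'$ is exact, so a gauge transformation removes it.

\begin{remark}\label{SD}
Section~\ref{Sec:Inst} applies equally to self-dual connections. For these, $\gamma$ is replaced by $F_\eta-i\mu*_3dV+iV*_3d\mu$, whose differential is $iV\Delta\mu\,d^3x$. Quadratic decay follows as above, with $\mu_a$ in place of $\phi_a$ as the almost harmonic function.
\end{remark}

\subsection{Other ALF Spaces}\label{Sec:ALF}

This subsection is not used later. By \cite[Thm.~1.1]{CC}, the end of an ALF space, or a double cover of it, is a circle bundle over the exterior of a ball in $\IR^3$ on which
\[
|\nabla^j(g-g_0)|=O(r^{-3-j}),\qquad j\ge0.
\]
Here $g_0$ has the form \eqref{GH} with $V=\ell+k/(2r)$ for some $k\in\IZ$. We define $K$, $\cL$ and $H$ using this fibration. By Remark~\ref{SD}, the choice of orientation does not affect the argument.

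\begin{proof}[Proof of Theorem A]
Section~\ref{Sec:Inst} used only the end of $M$. Lemma~\ref{gap}, with $\cD$ formed from $g$, and Proposition~\ref{hol} hold with the same proofs. In Proposition~\ref{Gdecay}, the one change is that $G$ need not be ASD. Applying $\cL$ to $*_gF=-F$ gives
\[
*_gG+G=-(\cL*_g)F,
\]
where $\cL*_g=\cL(*_g-*_{g_0})$ and its derivatives are $O(r^{-4})$. Thus
\[
|d_A^*G|\le|d_AG|+Cr^{-4}(|F|+|\nabla F|).
\]
By \eqref{reg}, the second case of Lemma~\ref{tail} applies. So Propositions \ref{Gdecay} and \ref{abel} hold if ``negligible'' is read as ``each derivative is $O(r^{-7/2})$''.

The $g_0$-self-dual part of $F$ is $\frac12(*_{g_0}-*_g)F$. By \eqref{abcurv}, the form $\gamma_a=F_{\eta_a}-i*_3d\phi_a$ therefore satisfies
\[
|\gamma_a|+|\Delta\phi_a|\le Cr^{-3}(|F|+|\nabla F|)+Cr^{-7/2}.
\]
So $\Delta\phi_a$ is $O(r^{-3})$, and it is integrable by the Cauchy--Schwarz inequality. As before, $\phi_a-\lambda_a$ is its Newton potential. Splitting the integral at $|x-y|=r/2$ gives
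\[
|d\phi_a(x)|\le C\int\frac{|\Delta\phi_a(y)|}{|x-y|^2}\,d^3y=O(r^{-2}).
\]
Now \eqref{abcurv} gives $|F_A|=O(r^{-2})$.
\end{proof}

\section{Asymptotic Decay of Harmonic Spinors}\label{Sec:Spinors}

From now on $M=\TN_k$.

\subsection{The Dirac Operator}

Away from the fixed points, let $f_j$ be the horizontal lift of $\p/\p x^j$, and put $I_j=c(\varpi)c(dx^j)$ on $S^+$. Here $c$ is Clifford multiplication, with $c(\theta)^2=-|\theta|^2$. The $I_j$ are anticommuting skew-Hermitian endomorphisms with $I_j^2=-1$. They are parallel, because $-2I_j$ is Clifford multiplication by the K\"ahler form $dx^j\wedge\varpi+V*_3dx^j$. So in the parallel frame of $S^+$ they are constant $2\times2$ matrices, and
\[
c(\varpi)D_A^+=\sum_jI_j\nabla_{f_j}-V\nabla_K .
\]
We have $|\varpi|^2=V$, and $f_j$ and $VK$ preserve the measure $d^3x\wedge\varpi$. Taking formal adjoints, we find for $u=c(\varpi)\psi$ that
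\begin{equation}\label{dirac}
V\,D_A^-\psi=\sum_jI_j\nabla_{f_j}u+V\nabla_Ku,\qquad \|\psi\|^2=\int|u|^2\,d^3x\wedge\varpi .
\end{equation}

Suppose the connection is $\pi^*\eta-i\phi\varpi/V$ on a line bundle $\pi^*W$. Then \eqref{dirac} commutes with the circle action and preserves the Fourier decomposition $u=\sum_qu_q$. On the mode of weight $q\in\IZ$ it acts by
\begin{equation}\label{mode}
u_q\longmapsto\sum_jI_j\nabla_{f_j}u_q+i(qV-\phi)u_q .
\end{equation}

For an instanton, the Lichnerowicz formula reads $D_A^-D_A^+=\nabla^*\nabla$. Since $M$ has infinite volume, $D_A^+$ has no $L^2$ kernel. Elliptic estimates in Uhlenbeck's gauges show that every $L^2$ solution of $D_A^-\psi=0$ is tame.

\subsection{Harmonic Spinors: the Fredholm Case}\label{Sec:Fred}

Suppose no $\lambda_a/\ell$ is an integer. By \eqref{spec}, all eigenvalues of $\cL$ on spinors over $N_R$ are bounded away from zero. Lemma~\ref{gap} gives $\|\xi\|\le C\|D_A\xi\|$ for every smooth $L^2$ spinor supported in $N_R$. A Dirac operator on a complete manifold that satisfies this inequality outside a compact set is Fredholm \cite[Thm.~1.18]{BB}.

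If $\psi\in L^2$ is harmonic, take $\xi=\chi\psi$ to get $\|\chi\psi\|\le C\||d\chi|\psi\|$. By Lemma~\ref{tail}, $\psi$ is negligible. This proves Theorem C in the Fredholm case.

\subsection{Harmonic Spinors: the Non-Fredholm Case}

\begin{proof}[End of the proof of Theorem C]
In the remaining case exactly one $\lambda_a/\ell$ is an integer. After renumbering and changing the branch, we may assume $\lambda_1=0$. Put $m=m_1$.

Let $\Pi$ be the projection onto the weight zero mode of the summand $\pi^*W(1)$. It commutes with $D_{A^0}$ and preserves tameness and negligibility. The spinor $D_{A^0}\psi=c(A^0-A)\psi$ is negligible, hence so are $D_{A^0}\Pi\psi$ and $D_{A^0}(\psi-\Pi\psi)$. On the kernel of $\Pi$, the eigenvalues of $\cL$ are bounded away from zero. Lemma~\ref{gap} for $A^0$ and Lemma~\ref{tail} show that $\psi-\Pi\psi$ is negligible.

It remains to estimate $u=c(\varpi)\Pi\psi$. This is an $L^2$ section of $\IC^2\otimes\cO(m)$ over the exterior of a ball in $\IR^3$. Let $T=\sum_jI_j\nabla_j$ be the Euclidean Dirac operator coupled to $\zeta_m$. By \eqref{mode}, \eqref{gauge} and Theorem B,
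\begin{equation}\label{zero}
\Big|Tu-\frac{im}{2r}u\Big|\le Cr^{-2}|u|+Ce^{-cr}.
\end{equation}

Put $I_r=\sum_jI_jx^j/r$. In polar coordinates $T=I_r\big(\p_r+r^{-1}(1+D_{S^2})\big)$, where $D_{S^2}$ is the self-adjoint Dirac operator on $S^2$ coupled to $\zeta_m$. It anticommutes with $I_r$, and every eigenvalue of its square has the form $p(p+|m|)$ with $p\ge0$ an integer \cite{KYG,JS}. Therefore
\[
T-\frac{im}{2r}=I_r\Big(\p_r+\frac{1+B}{r}\Big),\qquad B=D_{S^2}+\frac{im}{2}I_r,\qquad B^2=D_{S^2}^2+\frac{m^2}{4}.
\]
The operator $B$ is self-adjoint. Its eigenvalues have the form $\pm(p+|m|/2)$, so none lies in $(\frac12,1)$.

Set $t=\log r$ and $w(t)=r\,u(r\,\cdot)$, with norms now taken in $L^2(S^2)$. Square integrability of $u$ means that $e^{t/2}\|w\|\in L^2(dt)$. By \eqref{zero},
\[
w'+Bw=y,\qquad \|y\|\le Ce^{-t}\|w\|+Ce^{-2t},
\]
and the Cauchy--Schwarz inequality gives $e^t\|y\|\in L^1(dt)$. Write $w=w_++w_-$, according to the spectral subspaces $B\ge1$ and $B\le\frac12$. Then
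\[
\big(e^t\|w_+\|\big)'\le e^t\|y\|,\qquad \big(e^{t/2}\|w_-\|\big)'\ge-e^{t/2}\|y\| .
\]
The first inequality gives $\|w_+\|=O(e^{-t})$. The function $e^{t/2}\|w_-\|$ tends to zero along a sequence, so the second gives
\[
e^{t/2}\|w_-(t)\|\le\int_t^\infty e^{s/2}\|y(s)\|\,ds=O(e^{-t/2}).
\]
Hence $\|u(r\,\cdot)\|=O(r^{-2})$. The interior elliptic estimate for \eqref{zero}, on annuli rescaled to unit size, makes this bound pointwise.
\end{proof}

\section{The Index Theorem}\label{Sec:Index}

Call a unitary connection $A$ over $M$ \emph{admissible} if $|F_A|=O(r^{-2})$ and $D_A$ is Fredholm. For such $A$, define
\[
\delta(A)=\ind D_A^--\frac1{8\pi^2}\int\tr F_A\wedge F_A .
\]
This is additive under direct sums. The instantons of Theorem D are admissible, by Theorem A and Section~\ref{Sec:Fred}.

Choose the branches so that $\alpha_a=\lambda_a/\ell$ lies in $(0,1)$. This replaces $\lambda_a/\ell$ by $\{\lambda_a/\ell\}$ and $m_a$ by $m_a-k\lfloor\lambda_a/\ell\rfloor$. Theorem D then reads
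\begin{equation}\label{goal}
\delta(A)=\sum_a\beta(\alpha_a,m_a),\qquad \beta(\alpha,m)=\Big(\alpha-\frac12\Big)m-\frac k2\alpha^2 .
\end{equation}
The proof has three steps.
\begin{enumerate}
\item The number $\delta(A)$ depends only on $A$ at infinity, modulo $O(r^{-1})$.
\item Formula \eqref{goal} holds for two abelian instantons, with $m=0$ and $m=1$, because they have no harmonic spinors.
\item At infinity, every instanton of Theorem D is a formal difference of sums of these.
\end{enumerate}

\subsection{Index Preliminaries}

We use the relative index theorem of Gromov and Lawson \cite{GL}, in the form given in \cite[Thm.~1.21]{BB}. Suppose two Hermitian bundles with connections $A,A'$ over $M$ are isomorphic, as bundles with connection, outside a compact set $Z$. If one of $D_A$, $D_{A'}$ is Fredholm, then so is the other, and
\begin{equation}\label{GL}
\ind D_A^--\ind D_{A'}^-=\frac1{8\pi^2}\int_Z\big(\tr F_A\wedge F_A-\tr F_{A'}\wedge F_{A'}\big).
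\end{equation}
The $\hat A$ terms cancel because the ranks agree.

\begin{lemma}\label{excision}
Let $A,A'$ be admissible. Suppose that $b=A'-A$ is $O(r^{-1})$ in some unitary identification of the two bundles outside a compact set. Then $\delta(A)=\delta(A')$.
\end{lemma}

\begin{proof}
Fix a cutoff $\chi$. For large $\rho$, put $\chi_\rho(r)=\chi(r/\rho)$ and $A_\rho=A+\chi_\rho b$. Multiplication by $c(\chi_\rho b)$ is compact from the Sobolev space $H^1$ to $L^2$, so $\ind D_{A_\rho}^-=\ind D_A^-$. The curvature
\[
F_{A_\rho}=(1-\chi_\rho)F_A+\chi_\rho F_{A'}+d\chi_\rho\wedge b-\chi_\rho(1-\chi_\rho)\,b\wedge b
\]
is $O(r^{-2})$ uniformly in $\rho$, and it equals $F_A$ for $r\le\rho R$. Since $r^{-4}$ is integrable at infinity, $\delta(A_\rho)\to\delta(A)$ as $\rho\to\infty$. But $A_\rho=A'$ outside a compact set, so $\delta(A_\rho)=\delta(A')$ by \eqref{GL}.
\end{proof}

\subsection{Abelian Instantons}

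We recall the abelian instantons of \cite{Kr,Ru}. For $\alpha\in\IR$ and $v\in\IZ^k$, put
\[
\phi=\ell\alpha+\sum_\sigma\frac{v_\sigma}{2|x-\nu_\sigma|},\qquad m=\sum_\sigma v_\sigma .
\]
There is a line bundle $W$ over $\IR^3\setminus\{\nu_1,\dots,\nu_k\}$ with a connection $\eta$ of curvature $i*_3d\phi$. By \eqref{abcurv},
\[
A_{\alpha,v}=\pi^*\eta-i\phi\varpi/V
\]
is ASD, with curvature $O(r^{-2})$.

This connection extends smoothly over the fixed points. Near $\nu_\sigma$, write $\phi=v_\sigma V+\phi'$ with $\phi'$ smooth and harmonic. The connection $\pi^*\eta-iv_\sigma\varpi$ has the smooth curvature $i\pi^*(*_3d\phi')$, so it extends, a punctured four-ball being simply connected. The remaining term $-i\phi'\varpi/V$ is smooth because $\varpi/V$ is the metric dual of $K$.

Put $\mu=\phi/V$. Since $\phi$ and $V$ are harmonic, $\Delta(\phi^2/V)=2V|d\mu|^2$. By \eqref{abcurv} and the divergence theorem,
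\begin{equation}\label{action}
\frac1{8\pi^2}\int F\wedge F=\frac1{4\pi}\int_{\IR^3\setminus\{\nu_\sigma\}}\Delta\Big(\frac{\phi^2}{V}\Big)d^3x=\frac12\Big(k\alpha^2-2\alpha m+\sum_\sigma v_\sigma^2\Big).
\end{equation}
Here we used that $\phi^2/V$ has leading term $v_\sigma^2/(2|x-\nu_\sigma|)$ at $\nu_\sigma$, and equals $\ell\alpha^2+(2\alpha m-k\alpha^2)/(2r)+O(r^{-2})$ at infinity.

\begin{lemma}\label{vanish}
Suppose that for every $q\in\IZ$ the function $qV-\phi$ has no zeros. Then $D^-_{A_{\alpha,v}}$ has no $L^2$ kernel.
\end{lemma}

\begin{proof}
Let $\psi$ be in the kernel, and let $u_q$ be a Fourier mode of $u=c(\varpi)\psi$. The real functions $J_j=\langle iI_ju_q,u_q\rangle$ are constant on fibers, so they define a vector field $J$ on $\IR^3\setminus\{\nu_1,\dots,\nu_k\}$. By \eqref{mode},
\[
\operatorname{div}J=2\operatorname{Re}\Big\langle i\sum_jI_j\nabla_{f_j}u_q,u_q\Big\rangle=2(qV-\phi)|u_q|^2 .
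\]
Near $\nu_\sigma$ the spinor $\psi$ is bounded, so $|J|\le CV$. The flux of $J$ through small spheres about $\nu_\sigma$ therefore tends to zero. By \eqref{dirac}, $J$ is integrable on $\IR^3$, so its flux through some sequence of large spheres also tends to zero. Since $qV-\phi$ has a strict sign, the divergence theorem forces $u_q=0$.
\end{proof}

For $0<\alpha<1$, define
\[
A_0^\alpha=A_{\alpha,(0,\dots,0)},\qquad A_1^\alpha=A_{\alpha,(1,0,\dots,0)} .
\]
These are admissible by Section~\ref{Sec:Fred}. For both of them $0<\phi<V$, so Lemma~\ref{vanish} shows that the index is zero. For both, $\sum_\sigma v_\sigma^2=m$. Hence \eqref{action} gives
\begin{equation}\label{models}
\delta(A_0^\alpha)=\beta(\alpha,0),\qquad \delta(A_1^\alpha)=\beta(\alpha,1).
\end{equation}

\subsection{The Asymptotic Contribution}

\begin{proof}[Proof of Theorem D]
By Theorem B and \eqref{gauge}, outside a compact set
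\[
\cE=\bigoplus_a\pi^*\cO(m_a),\qquad A=\bigoplus_a\big(\pi^*\zeta_{m_a}-i\alpha_a\varpi\big)+O(r^{-1}).
\]
In the same way, $A_j^\alpha=\pi^*\zeta_j-i\alpha\varpi+O(r^{-1})$ on $\pi^*\cO(j)$, for $j=0,1$.

Write $m_a=p_a-q_a$ with integers $p_a,q_a\ge0$. Hermitian bundles on $S^2$ of equal rank and degree are isomorphic. So there are unitary isomorphisms over $S^2$
\[
\cO(m_a)\oplus\cO(1)^{\oplus q_a}\oplus\cO(0)^{\oplus p_a}\;\cong\;\cO(1)^{\oplus p_a}\oplus\cO(0)^{\oplus(q_a+1)}.
\]
Under the $a$-th isomorphism, the connections on the two sides differ by a one-form on $S^2$, whose pullback to $N_R$ has norm $O(r^{-1})$. The term $-i\alpha_a\varpi$ is scalar, so it is unchanged. Lemma~\ref{excision} therefore applies to the admissible connections
\[
A\oplus\bigoplus_a\Big((A_1^{\alpha_a})^{\oplus q_a}\oplus(A_0^{\alpha_a})^{\oplus p_a}\Big)
\quad\text{and}\quad
\bigoplus_a\Big((A_1^{\alpha_a})^{\oplus p_a}\oplus(A_0^{\alpha_a})^{\oplus(q_a+1)}\Big).
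\]
By additivity and \eqref{models},
\[
\delta(A)=\sum_a\Big(m_a\,\beta(\alpha_a,1)+(1-m_a)\,\beta(\alpha_a,0)\Big)=\sum_a\beta(\alpha_a,m_a),
\]
since $\beta$ is affine in $m$. This is \eqref{goal}.
\end{proof}

As an illustration, Theorem D and \eqref{action} give, for $\alpha\notin\IZ$ and any $v$,
\[
\ind D^-_{A_{\alpha,v}}=\sum_\sigma\frac{(\lfloor\alpha\rfloor-v_\sigma)(\lfloor\alpha\rfloor-v_\sigma+1)}{2}.
\]
For $k=1$ and $v=0$ this is the count of zero modes due to Pope \cite{Po}; see also \cite{JS}.

\begin{remark}\label{needed}
Theorem D needs the assumption that no $\lambda_a/\ell$ is an integer. Take $k=1$, $\nu_1=0$, $\alpha=0$ and $v=-1$. Then $qV-\phi=q\ell+(q+1)/(2r)$ has no zeros for any $q\in\IZ$, so the $L^2$ index is $0$ by Lemma~\ref{vanish}. By \eqref{action}, the right side of the formula in Theorem D equals $1$.
\end{remark}

\end{document}
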